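\documentclass{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\O}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\prism}{\mathbf{\Delta}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\pfd}{\mathrm{pfd}}
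\newcommand{\perfd}{\mathrm{perfd}}
\newcommand{\Perf}{\mathcal{P}erf}
\newcommand{\Gas}{\mathbb G_a^\sharp}
\newcommand{\Gms}{\mathbb G_m^\sharp}
\newcommand{\tf}{[\tfrac1p]}
\newcommand{\hotimes}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Kos}{Kos}

\begin{document}

\title[Hodge--Tate stacks of $F$-smooth formal schemes]{Hodge--Tate stacks and \MakeLowercase{v}-perfect complexes on $F$-smooth formal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a qcqs $p$-adic formal scheme which is $F$-smooth in the sense of Bhatt--Mathew, for instance a regular one. We prove that the isogeny category of perfect complexes on the Hodge--Tate stack of $X$ embeds into the category of v-perfect complexes on the generic fibre, with an explicit bound on the torsion involved. The iterated Frobenius preimages of the Hodge--Tate stack account for all v-perfect complexes, up to retracts. Conversely, for noetherian $X$ flat over $\Z_p$, full faithfulness forces $X$ to be regular.
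\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Hodge--Tate stack and the v-site}
Fix a prime $p$. Let $X$ be a quasi-compact quasi-separated (qcqs) bounded $p$-adic formal scheme, with generic fibre $\X$ and Hodge--Tate stack $X^\HT$ \cite{BLb}. Points of $X$ with values in perfectoid rings lift canonically to $X^\HT$. Pullback along these lifts defines a functor
\[
\alpha_X^\ast\colon \Perf(X^\HT)\tf\to \Perf(\X_v).
\]
The main theorem of Ansch\"utz, Heuer and Le Bras \cite[Theorem 1.2]{AHLB} says that $\alpha_X^\ast$ is fully faithful if $X$ is locally smooth over a perfectoid ring, or smooth over the ring of integers of a $p$-adic field. It is the basis of their derived $p$-adic Simpson functors. They point out two limitations: $\X$ must have good reduction, and only small objects are reached.

\begin{question}\label{q}
For which $X$ is $\alpha_X^\ast$ fully faithful? Can the remaining v-perfect complexes also be described by formal stacks attached to $X$?
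\end{question}

The relevant condition turns out to be the $F$-smoothness of Bhatt--Mathew, recalled in Definition~\ref{def:Fsm}.

\begin{theorem}[Corollary \ref{cor:ff}]\label{thm:A}
If $X$ is qcqs and $F$-smooth, then $\alpha_X^\ast$ is fully faithful.
\end{theorem}

Smooth algebras over perfectoid rings and regular rings are $F$-smooth \cite[Proposition 4.12, Theorem 4.15]{BM}. So are valuation rings extending a perfectoid valuation ring \cite{Bouis}. Theorem~\ref{thm:A} thus contains both cases of \cite[Theorem 1.2]{AHLB}. It also applies to every regular $X$, with no condition on the special fibre or the residue fields and no finite type or excellence hypothesis. In the noetherian and in the geometric setting, the hypothesis cannot be weakened.

\begin{theorem}[\S\ref{sec:converse}]\label{thm:B}
Let $X$ be a qcqs $p$-adic formal scheme that is flat over $\Z_p$.
\begin{enumerate}
\item If $X$ is noetherian, then $\alpha_X^\ast$ is fully faithful if and only if $X$ is regular.
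\item If $X$ is reduced and topologically of finite type over $\O_C$, where $C|\Q_p$ is complete and algebraically closed, then $\alpha_X^\ast$ is fully faithful if and only if $X$ is smooth over $\O_C$.
\end{enumerate}
\end{theorem}

For example, full faithfulness holds for the curve $xy=p$ over $\Z_p$ and fails for the same curve over $\O_C$.

\subsection{An integral comparison}
Let $X^\pfd$ be the colimit of the $\Spf(T)$ over all maps $\Spf(T)\to X$ with $T$ a perfectoid ring. Its cohomology is that of the perfect prismatic site. The functor $\alpha_X^\ast$ factors through pullback along a map $\beta_0\colon X^\pfd\to X^\HT$. Theorem~\ref{thm:A} rests on an estimate for this map which is independent of the dimension and the ramification of $X$.

\begin{theorem}[Theorem \ref{thm:isogeny}]\label{thm:C}
Let $X$ be affine, $p$-torsion free and $F$-smooth. For every vector bundle $E$ on $X^\HT$ and every $q\geq0$, the kernel and the cokernel of
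\[
H^q(X^\HT,E)\to H^q(X^\pfd,\beta_0^\ast E)
\]
are killed by $p^q$.
\end{theorem}

\subsection{Removing smallness}
The stack $X^\HT$ is a divisor in the prismatization $X^\prism$. Let $X^\HT_n$ be its preimage under the $n$-th power of the Frobenius $F$ of $X^\prism$. We get a tower
\[
X^\pfd\to\dots\xrightarrow{F}X_2^\HT\xrightarrow{F}X_1^\HT\xrightarrow{F}X_0^\HT=X^\HT,
\]
which answers the second half of Question~\ref{q}.

\begin{theorem}[\S\ref{sec:decompletion}, \S\ref{sec:models}]\label{thm:D}
Let $X$ be qcqs and $F$-smooth. Then pullback induces equivalences
\[
\varinjlim_n\Perf(X_n^\HT)\xrightarrow{\sim}\Perf(X^\pfd),\qquad
\Big(\varinjlim_n\Perf(X_n^\HT)\tf\Big)^{\mathrm{idem}}\xrightarrow{\sim}\Perf(\X_v),
\]
where $\mathrm{idem}$ denotes idempotent completion. In the second colimit all transition functors are fully faithful.
\end{theorem}

For $X=\Spf(\Z_p)$ the stack $X_n^\HT$ is covered by $\Spf(\Z_p[\zeta_{p^{n+1}}])$. Theorem~\ref{thm:D} can therefore be read as a form of Sen's decompletion \cite{Sen} that needs neither coordinates nor a Galois group.

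\subsection{Relation to previous work}
\begin{enumerate}
\item The proof in \cite{AHLB} computes the Galois cohomology of a period ring in toric coordinates. For vector bundles in the arithmetic case, full faithfulness is due to Min--Wang \cite{MW}; see also \cite{GMW}. For smooth $X$, the v-vector bundles obtained in this way are described in \cite{AHLB2}. For a $p$-adic field $K$, all of $\Perf(\Spa(K)_v)$ is described in \cite{AHLB3} by means of the finite extensions of $K$.
\item Qu--Yu \cite{QY} go beyond smooth models. For certain local complete intersections over $\O_C$, including the semistable ones, and for certain valuation rings, they prove full faithfulness on subcategories of sufficiently small rational Hodge--Tate crystals. Theorem~\ref{thm:B}(2) shows that, for perfect complexes on singular models, some restriction of this kind is unavoidable.
\item For smooth partially proper rigid spaces, Ansch\"utz, Le Bras, Rodr\'iguez Camargo and Scholze \cite{ALBRCS} identify v-perfect complexes with perfect complexes on an analytic Hodge--Tate stack, using locally analytic vectors. The Simpson gerbe of Bhatt--Zhang \cite{Bh25,Bh26} gives a dual description. Theorem~\ref{thm:D} instead works with formal stacks, has an integral part, and applies to generic fibres that are not rigid spaces. The notation $X^\pfd$, and the viewpoint of comparing $X^\pfd$ with $X^\HT$ up to isogeny, are taken from Bhatt's lectures \cite{Bh25}.
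\item For smooth schemes over a prism, the Frobenius of prismatic cohomology is an isogeny \cite[\S15]{BS}; see Guo--Li \cite{GL} for coefficients. Our \S\ref{sec:frob} is an absolute version of this. We then use that the loss accumulated over arbitrarily many iterations of Frobenius stays bounded, much as for the functor $L\eta_\mu$ in \cite{BMS1}.
\item The approximation in \S\ref{sec:decompletion} is Newton's method in the manner of Sen and Elkik \cite{Sen,Elkik}. The passage from $\V$ to $\V\oplus\V[1]$ and the gluing in \S\ref{sec:models} follow Thomason--Trobaugh \cite{TT}.
\end{enumerate}

\subsection{Outlook}
Two problems are not settled here. We do not describe the essential image of an individual category $\Perf(X_n^\HT)\tf$ in terms of Higgs fields or Sen operators. Also, the converse of Theorem~\ref{thm:A} is proved only in the two settings of Theorem~\ref{thm:B}.

\subsection{Plan of the paper}
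After setting up descent in \S\ref{sec:descent}, we prove Theorems~\ref{thm:A} and~\ref{thm:C} in \S\ref{sec:frob}. The two equivalences of Theorem~\ref{thm:D} are the subject of \S\ref{sec:decompletion} and \S\ref{sec:models}. In \S\ref{sec:converse}, which is independent of these two sections, we attach to a singular point two non-isogenous complexes with the same image under $\alpha_X^\ast$.

\subsection{Notations}\label{sec:not}
\begin{enumerate}
\item Complexes and Tor-amplitudes are indexed cohomologically. Tensor products and completions of complexes are derived, and $M/p^N$ or $M/(p,I)$ is a Koszul quotient. For a formal stack $\Y$ and an animated $\Z_p$-algebra $\Lambda$, we write $\Y_\Lambda$ for the derived base change.
\item On $X^\prism$ we have the Hodge--Tate ideal $\I\to\O$ and the Breuil--Kisin twists $\O\{j\}$. We set
\[
\K_j:=\O\{j\}/(p,\I)\in\Perf(X^\prism),\qquad j\in\Z.
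\]
Thus $\I\otimes\K_j\cong\K_{j+1}$.
\item We regard $\X$ as a v-sheaf. The category $\Perf(\X_v)$ is the limit of the $\Perf(A)$ over all affinoid perfectoid $\Spa(A,A^+)\to\X$. It satisfies v-descent \cite[Theorem 2.1]{ALB}.
\item Totalization commutes with filtered colimits of cosimplicial complexes that are uniformly bounded below, and of cosimplicial anima that are uniformly truncated. We refer to this as (FC).
\end{enumerate}

\section{Descent to semiperfectoid rings}\label{sec:descent}

In this section we express all the categories in play through one \v Cech nerve. Throughout, $X$ is qcqs and quasi-syntomic in the sense of \cite[\S4]{BMS2}.

Let $X_n^\HT\subseteq X^\prism$ be the derived zero locus of $F^{n\ast}\I\to\O$. For $n=0$ this is $X^\HT$. We often regard a perfect complex on $X_n^\HT$ as a perfect complex on $X^\prism$ by pushforward. This is compatible with $F^\ast$ and with cohomology.

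Let $\Spf(T)\to X$ be a perfectoid point, with perfect prism $(A,I)$. The map $\Spf(A)\to X^\prism$ and the isomorphism $\varphi^n\colon T=A/I\to A/\varphi^n(I)$ give a point of $X_n^\HT(T)$. In this way we get maps
\[
\beta_n\colon X^\pfd\to X_n^\HT\quad\text{with}\quad F\circ\beta_{n+1}=\beta_n .
\]
By definition, $\D(X^\pfd)$ is the limit of the categories $\widehat\D(T)$ of $p$-complete complexes. Evaluating on the rings $A^+$ and inverting $p$ defines a functor $\Perf(X^\pfd)\tf\to\Perf(\X_v)$. Its composition with $\beta_0^\ast$ is $\alpha_X^\ast$.

\begin{Setup}\label{setup}
Let $X=\Spf(R)$. Choose a quasi-syntomic cover $R\to S^0$ with $S^0$ quasi-regular semiperfectoid, and let $S^\bullet$ be its completed \v Cech nerve. Let $(B^\bullet,I)$ be the initial prisms $\prism_{S^\bullet}$, and set
\[
B_n^\bullet:=\cone(\varphi^{n\ast}I\to B^\bullet),\qquad T^\bullet:=S^\bullet_\perfd=\big(\varinjlim\nolimits_\varphi B_n^\bullet\big)^\wedge_p,
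\]
see \cite[\S7, \S8]{BS}. By \cite[\S6]{BLb}, $\D(X^\prism)$ is the category of complete crystals on the absolute prismatic site, and
\[
\D(X^\prism)=\Tot\widehat\D(B^\bullet),\qquad \D(X_n^\HT)=\Tot\widehat\D(B_n^\bullet).
\]
\end{Setup}

A quasi-syntomic map $R\to R'$ defines a crystal $\A_{R'}\in\D(X^\prism)$ by $\A_{R'}(B):=\prism_{(R'\hotimes_RB/I)/B}$. By the Hodge--Tate comparison \cite[Construction 7.6]{BS}, the object $\A_{R'}/(p,\I)$ has an increasing exhaustive filtration with graded pieces
\begin{equation}\label{eq:HT}
\wedge^jL_{R'/R}[-j]\otimes_R\K_{-j},\qquad j\geq0.
\end{equation}
For $R'=S^k$ the complexes $\wedge^jL_{S^k/R}[-j]$ are $p$-completely flat over $S^k$, hence over $R$. In particular $B\to\A_{S^0}(B)$ is a faithfully flat map of prisms. Its \v Cech nerve is $\A_{S^\bullet}(B)$.

\begin{lemma}\label{lem:pfd}
\begin{enumerate}
\item In Setup~\ref{setup} we have $\D(X^\pfd)=\Tot\widehat\D(T^\bullet)$, and likewise for perfect complexes.
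\item The functor $\Perf(X^\pfd)\tf\to\Perf(\X_v)$ is fully faithful.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ be a perfectoid $R$-algebra with perfect prism $A$. As $\A_{S^0}(A)$ is completely faithfully flat over $A$, so is its perfection. Hence $T\to(T\hotimes_RS^0)_\perfd$ is $p$-completely faithfully flat, with \v Cech nerve $(T\hotimes_RS^\bullet)_\perfd$. Now (1) follows by flat descent.

For (2) we may assume that $X$ is affine, since inverting $p$ commutes with finite limits. By the above and the universal property of perfectoidization, the generic fibres of the $T^\bullet$ form the \v Cech nerve of a v-cover of $\X$. For $E\in\Perf(X^\pfd)$ we obtain
\[
R\Gamma(\X_v,E\tf)=\Tot\big(E(T^\bullet)\tf\big)=R\Gamma(X^\pfd,E)\tf
\]
by (FC). Apply this to $E=E_1^\vee\otimes E_2$.
\end{proof}

\section{The Frobenius with coefficients and the proof of full faithfulness}\label{sec:frob}

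We now show that $F\colon X_{n+1}^\HT\to X_n^\HT$ is an isogeny on cohomology, with a bound that survives iteration.

\subsection{The Nygaard filtration with coefficients}
In Setup~\ref{setup}, let $N^i:=\varphi^{-1}(I^i)\subseteq B^\bullet$ be the Nygaard filtration. We have $B^\bullet/N^1=S^\bullet$, and $\varphi\colon B^\bullet/N^1\to B^\bullet/I$ is the structure map \cite[Theorem 12.2]{BS}. For $i\geq 0$ set
\[
\Theta_i:=\Tot\fib\big(\varphi\colon N^i/N^{i+1}\to I^i/I^{i+1}\big)\in\D(R).
\]
By quasi-syntomic descent, this is the fibre of the map $\varphi_i$ in the following definition.

\begin{definition}[{\cite[Definition 1.7]{BM}}]\label{def:Fsm}
A quasi-syntomic ring $R$ is \emph{$F$-smooth} if, for every integer $i$,
\begin{enumerate}
\item[(a)] the fibre of $\varphi_i\colon\mathcal N^i\prism_R\to\overline\prism_R\{i\}$ has $p$-complete Tor-amplitude in degrees $\geq i+2$, and
\item[(b)] the Nygaard filtration on $\prism_R\{i\}$ is complete.
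\end{enumerate}
A $p$-adic formal scheme is $F$-smooth if its affine opens are.
\end{definition}

Until Corollary~\ref{cor:ff}, we assume that $X=\Spf(R)$ is $F$-smooth. For $M\in\D(X^\prism)$ and $i\geq0$ define
\[
\Phi_i(M):=\Tot\Big(\fib\big(\varphi\colon N^i\to\varphi_\ast I^i\big)\hotimes_{B^\bullet}M(B^\bullet)\Big).
\]
If $M$ is perfect, there is a fibre sequence
\begin{equation}\label{eq:Phi}
\Phi_i(M)\to\Tot\big(N^i\otimes M(B^\bullet)\big)\to R\Gamma(X^\prism,\I^i\otimes F^\ast M).
\end{equation}
In this case $M(B^\bullet)\otimes_{B^\bullet}B^\bullet/N^1$ descends along $R\to S^\bullet$ to a perfect complex $\rho^\ast M$ over $R$.

\begin{lemma}\label{lem:gr}
Let $M\in\Perf(X^\prism)$ satisfy $\varprojlim_i\Phi_i(M)=0$. Assume that $\rho^\ast M$ lies in $\D^{\geq a}(R)$ and that its cohomology is killed by a power of $p$. Then $\Phi_i(M)\in\D^{\geq i+2+a}$ for all $i\geq0$.
\end{lemma}
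\begin{proof}
The ring $B^\bullet$ acts on $N^i/N^{i+1}$ and on $\varphi_\ast(I^i/I^{i+1})$ through $S^\bullet$. Hence the cone of $\Phi_{i+1}(M)\to\Phi_i(M)$ is $\Theta_i\otimes_R\rho^\ast M$. The complex $\rho^\ast M$ is a finite iterated extension of $R/pR$-modules placed in degrees $\geq a$. So this cone lies in $\D^{\geq i+2+a}$ by (a). Finally, $\Phi_i(M)=\varprojlim_j\cone(\Phi_j(M)\to\Phi_i(M))$ by assumption.
\end{proof}

Condition (b) only concerns Breuil--Kisin twists. The next result extends it to all coefficients.

\begin{proposition}\label{prop:complete}
For every $M\in\Perf(X^\prism)$ we have $\varprojlim_i\Phi_i(M)=0$.
\end{proposition}
\begin{proof}
For $M=\O\{j\}$ this follows from \eqref{eq:Phi}, condition (b) and $I$-adic completeness. Recall that $F^\ast\O\{1\}\cong\I^{-1}\{1\}$. As $F$ lifts the Frobenius, this gives $\I/p\cong\O\{1-p\}/p$, cf.\ \cite[\S2.2]{BM}. Thus $\K_j$ is the cone of a map $\O\{j+1-p\}/p\to\O\{j\}/p$, and the claim holds for $\K_j$. Since $\rho^\ast\K_j\in\D^{\geq-2}$, Lemma~\ref{lem:gr} gives
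\[
\Phi_i(\K_j)\in\D^{\geq i}.
\]

By (FC), $\Phi_i$ commutes with filtered colimits of flat $\O/(p,\I)$-modules. Let $H$ be a $p$-completely flat complex over $R$. By Lazard's theorem for the animated ring $R/p$, the object $H\otimes_R\K_j$ is a filtered colimit of finite sums of copies of $\K_j$. Hence $\Phi_i(H\otimes_R\K_j)\in\D^{\geq i}$. The filtration \eqref{eq:HT} now shows that
\[
\Phi_i\big(\A_{S^k}/(p,\I)\big)\in\D^{\geq i}\quad\text{for all }k\geq0.
\]

Let $M$ be perfect of Tor-amplitude $\geq a$. The values of $\A_{S^k}$ are prisms over $S^k$, so the crystal property gives $M\otimes\A_{S^k}\cong M(B^k)\otimes_{B^k}\A_{S^k}$. Here $M(B^k)$ is a finite complex of finite projective modules in degrees $\geq a$. Therefore
\[
\Phi_i\big(M\otimes\A_{S^k}/(p,\I)\big)\in\D^{\geq i+a}.
\]
Faithfully flat descent along $B^l/(p,I)\to\A_{S^0}(B^l)/(p,I)$, for each $l$, yields
\[
\Phi_i\big(M/(p,\I)\big)=\Tot\Phi_i\big(M\otimes\A_{S^\bullet}/(p,\I)\big)\in\D^{\geq i+a}.
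\]
In particular $\varprojlim_i\Phi_i(M/(p,\I))=0$. Applying this to the twists $\I^l\otimes M$, we get the same for $M/(p^k,\I^k)$. We conclude because $\Phi_i(M)=\varprojlim_k\Phi_i(M/(p^k,\I^k))$.
\end{proof}

Set $\varepsilon:=0$ if $R$ is $p$-torsion free, and $\varepsilon:=1$ otherwise.

\begin{corollary}\label{cor:V}
Let $m,i\geq0$, and let $E\in\Perf(X_m^\HT)$ have Tor-amplitude $\geq\varepsilon-i$. There is a map
\[
V\colon H^0(X_{m+1}^\HT,\I^i\otimes F^\ast E)\to H^0(X_m^\HT,E),
\]
natural in $E$, such that $F^\ast\circ V$ is the map induced by $\I^i\to\O$. Moreover, $F^\ast$ is injective on $H^0(X_m^\HT,\O)$.
\end{corollary}
\begin{proof}
Each $B^k$ receives a map from a perfect prism. So $I$ has a generator $d=[x]-pu$ with $u$ a unit, and $\varphi^{m+1}(d)$ is a unit multiple of $p$ modulo $d$. This means that $\varphi^m(d)$ maps to a unit multiple of $p$ in $B^k/N^1=S^k$. Hence
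\[
\rho^\ast E\otimes_RS^k=E(B_m^k)\otimes_{B_m^k}S^k/p .
\]
This complex lies in $\D^{\geq-i}$ and is killed by $p$. Totalizing, we see that $\rho^\ast E$ satisfies the hypothesis of Lemma~\ref{lem:gr} with $a=-i$. By Proposition~\ref{prop:complete} we get $\Phi_i(E)\in\D^{\geq2}$, so the second map in \eqref{eq:Phi} is bijective on $H^0$. Let $V$ be its inverse followed by the map induced by $N^i\subseteq B^\bullet$.

The same computation shows that $\Phi_0(\O_{X_m^\HT})\in\D^{\geq2-\varepsilon}$, which gives the last claim.
\end{proof}

\subsection{Iterating the Frobenius}
Applying $V$ a total of $n$ times costs a power of
\[
\I_n:=\I\otimes F^\ast\I\otimes\dots\otimes F^{(n-1)\ast}\I .
\]
The key point is that $\I_n$ divides $p$ on the relevant divisor, however large $n$ is.

\begin{lemma}\label{lem:sigma}
For all $m,n\geq0$ there is a section $\sigma\in H^0(X^\HT_{m+n},\I_n)$ whose image under $\I_n\to\O$ is $p$.
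\end{lemma}
\begin{proof}
By pullback we may assume that $X=\Spf(\Z_p)$. The prism $(\Z_p[[q-1]],([p]_q))$ gives a flat cover of $X^\prism$ \cite[\S3.2]{BLa}. Over $X_{m+n}^\HT$ it restricts to $\Z_p[\zeta]$, where $\zeta$ is a primitive $p^{m+n+1}$-th root of unity. There the image of $\I_n$ is generated by $(\zeta^{p^n}-1)/(\zeta-1)$, which divides $p$. So $\sigma$ exists on every term of the \v Cech nerve. These terms are $p$-torsion free, so $\sigma$ is unique on each of them and descends.
\end{proof}

\begin{theorem}\label{thm:isogeny}
Let $X$ be affine and $F$-smooth, and let $E\in\Perf(X_m^\HT)$ have Tor-amplitude $\geq0$. Then
\[
\varinjlim_nR\Gamma(X_{m+n}^\HT,F^{n\ast}E)\xrightarrow{\sim}R\Gamma(X^\pfd,\beta_m^\ast E),
\]
where the colimit is not completed. For every $q\in\Z$, the kernel and the cokernel of
\[
H^q(X_m^\HT,E)\to H^q(X^\pfd,\beta_m^\ast E)
\]
are killed by $p^{\max(q,0)+\varepsilon}$.
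\end{theorem}
\begin{proof}
Set $i:=\max(q,0)+\varepsilon$ and fix $n$. Let $G\in\Perf(X_m^\HT)$ have Tor-amplitude $\geq\varepsilon-i$; both $\O$ and $E[q]$ do. Since $\I\otimes F^\ast\I_k=\I_{k+1}$, we can compose the maps $V$ for the complexes $\I_k^i\otimes F^{k\ast}G$ with $k<n$. This gives a map
\[
W\colon H^0(X_{m+n}^\HT,F^{n\ast}G)\xrightarrow{\sigma^i}H^0(X_{m+n}^\HT,\I_n^i\otimes F^{n\ast}G)\xrightarrow{V^n}H^0(X_m^\HT,G),
\]
natural in $G$, with $F^{n\ast}\circ W=p^i$. For $G=\O$ the map $F^{n\ast}$ is injective, so $W(1)=p^i$. Every class in $H^0(X_m^\HT,G)$ is the image of $1$ under a map $\O\to G$. By naturality, $W\circ F^{n\ast}=p^i$ for all such $G$.

Take $G=E[q]$ and pass to the colimit over $n$. We find that the kernel and the cokernel of
\[
H^q(X_m^\HT,E)\to\varinjlim_nH^q(X_{m+n}^\HT,F^{n\ast}E)
\]
are killed by $p^i$. So the cone of $R\Gamma(X_m^\HT,E)\to\varinjlim_nR\Gamma(X_{m+n}^\HT,F^{n\ast}E)$ has each cohomology group killed by a power of $p$. It is therefore $p$-complete, and hence so is the colimit. On the other hand, by (FC) and Lemma~\ref{lem:pfd}(1), the $p$-completion of the colimit is $R\Gamma(X^\pfd,\beta_m^\ast E)$.
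\end{proof}

\begin{corollary}\label{cor:ff}
If $X$ is qcqs and $F$-smooth, then $\Perf(X_m^\HT)\tf\to\Perf(\X_v)$ is fully faithful for every $m\geq0$.
\end{corollary}
\begin{proof}
Let $E_1,E_2\in\Perf(X_m^\HT)$ and $E:=E_1^\vee\otimes E_2$. The map $R\Gamma(X_m^\HT,E)\to R\Gamma(X^\pfd,\beta_m^\ast E)$ is a finite limit of the analogous maps for affine opens. By Theorem~\ref{thm:isogeny} it is an isomorphism after inverting $p$. Now use Lemma~\ref{lem:pfd}(2).
\end{proof}

\section{Decompletion}\label{sec:decompletion}

The goal of this section is the first equivalence of Theorem~\ref{thm:D}. We descend a perfect complex on $X^\pfd$ to a finite level modulo a power of $p$, and then lift it. The lifting lemma will be used again in \S\ref{sec:models}.

\subsection{Newton's method}
Let $X$ be affine and quasi-syntomic. Let $\beta\colon X^\pfd\to\Y$ be either one of the maps $\beta_n$ or the identity, and fix $M\in\D(X^\pfd)$. For a $p$-complete animated $\Z_p$-algebra $\Lambda$, let $\mathcal F(\Lambda)$ be the anima of pairs
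\[
x=\big(P\in\Perf(\Y_\Lambda),\ u\colon\beta^\ast P\to M\hotimes\Lambda\big).
\]
For such a pair and a $\Lambda$-module $J$, set
\[
\mathbb T_x(J):=\cone\big(R\Hom(P,P\otimes_\Lambda J)\xrightarrow{\,u\,}R\Hom(\beta^\ast P,M\hotimes J)\big).
\]

\begin{lemma}\label{lem:newton}
Let $N>2c\geq0$ and $x\in\mathcal F(\Z/p^N)$. Assume that $p^c$ kills $H^1(\mathbb T_{x'}(\Z/p^{N'}))$ whenever $N'\geq N$ and $x'\in\mathcal F(\Z/p^{N'})$ is isomorphic to $x$ modulo $p^{N-c}$. Then some point of $\mathcal F(\Z_p)$ is isomorphic to $x$ modulo $p^{N-c}$.
\end{lemma}
\begin{proof}
Let $\Lambda'\to\Lambda$ be a square-zero extension with kernel $J$, so that $\Lambda'=\Lambda\times_{\Lambda\oplus J[1]}\Lambda$. The functor $\mathcal F$ preserves this fibre product \cite[\S16.2]{SAG}. The deformations of $P$ to $\Lambda\oplus J[1]$ are governed by $R\Hom(P,P\otimes J)[2]$, and the extensions of $u$ by $R\Hom(\beta^\ast P,M\hotimes J)[1]$. Thus $x\in\mathcal F(\Lambda)$ lifts to $\Lambda'$ if and only if a class in $H^1(\mathbb T_x(J))$ vanishes, and this class is functorial in the square-zero extension.

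Consider the map of square-zero extensions
\[
(\Z/p^{2N}\to\Z/p^N)\longrightarrow(\Z/p^{2N-2c}\to\Z/p^{N-c}).
\]
On kernels it is $p^c$ times the reduction $\Z/p^N\to\Z/p^{N-c}$. It therefore kills the obstruction class of $x$. So the reduction of $x$ modulo $p^{N-c}$ lifts to some $x_1\in\mathcal F(\Z/p^{N_1})$, where $N_1:=2N-2c>N$. The hypothesis passes to $x_1$. Iterating, we get $x_k\in\mathcal F(\Z/p^{N_k})$ with $N_k\to\infty$, together with isomorphisms $x_{k+1}\cong x_k$ modulo $p^{N_k-c}$. These define a point of $\varprojlim_k\mathcal F(\Z/p^{N_k-c})=\mathcal F(\Z_p)$.
\end{proof}

\subsection{The integral equivalence}

\begin{theorem}\label{thm:decompletion}
If $X$ is qcqs and $F$-smooth, then $\varinjlim_n\Perf(X_n^\HT)\to\Perf(X^\pfd)$ is an equivalence.
\end{theorem}
\begin{proof}
Filtered colimits of $\infty$-categories commute with finite limits, so we may assume that $X$ is affine. Full faithfulness is the first part of Theorem~\ref{thm:isogeny}.

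Let $M\in\Perf(X^\pfd)$ have Tor-amplitude in $[a,b]$. If $P$ is a perfect complex on $(X_n^\HT)_{\Z/p^{N'}}$ of Tor-amplitude in $[a,b]$, then $P^\vee\otimes P$ is perfect on $X_n^\HT$, of Tor-amplitude $\geq a-b-1$. By Theorem~\ref{thm:isogeny} there is a constant $c$, depending only on $b-a$, such that $p^c$ kills
\[
H^1\big(\cone(R\Hom(P,P)\to R\Hom(\beta_n^\ast P,\beta_n^\ast P))\big)
\]
for all such $n$, $N'$ and $P$. Set $N:=2c+1$.

We have $T^\bullet/p^N=\varinjlim_nB_n^\bullet/p^N$, and all these animated rings are $2$-truncated. On such rings, the anima of perfect complexes of Tor-amplitude in $[a,b]$ is uniformly truncated and commutes with filtered colimits. By (FC) there are $n$, a complex $P\in\Perf((X_n^\HT)_{\Z/p^N})$ of Tor-amplitude in $[a,b]$, and an isomorphism $u\colon\beta_n^\ast P\to M/p^N$.

For any pair $(P',u')$ congruent to $(P,u)$ modulo $p$, the complex $P'$ has Tor-amplitude in $[a,b]$ and $u'$ is an isomorphism. So Lemma~\ref{lem:newton} applies and shows that $M$ lies in the essential image of $\beta_n^\ast$.
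\end{proof}

\section{Integral models of v-perfect complexes}\label{sec:models}

A \emph{model} of $\V\in\Perf(\X_v)$ is a complex $P\in\Perf(X^\pfd)$ with an isomorphism $P\tf\cong\V$. A \emph{multiple} of an object is a non-empty finite direct sum of shifts of it. In this section we prove the following result, which does not require $F$-smoothness.

\begin{theorem}\label{thm:models}
Let $X$ be qcqs and quasi-syntomic. Then every $\V\in\Perf(\X_v)$ has a multiple that admits a model.
\end{theorem}

Together with Corollary~\ref{cor:ff} and Theorem~\ref{thm:decompletion}, this completes the proof of Theorem~\ref{thm:D}.

For a quasi-compact open $U\subseteq X$, let $\T(U)\subseteq\Perf(U^\pfd)$ be the thick subcategory generated by all the $\beta_n^\ast\K_j$. Its objects are killed by powers of $p$. We will construct models $P$ such that $P/p$ lies locally in $\T$, which is what allows us to glue them.

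\subsection{Models on a finite cover}
Let $X=\Spf(R)$. Call a map $R\to R'$ \emph{admissible} if it is finite free of positive rank, syntomic, and \'etale after inverting $p$.

\begin{lemma}\label{lem:cover}
Let $\V\in\Perf(\X_v)$ and $N\geq1$. There is an admissible $R\to R'$ such that the pullback of $\V\oplus\V[1]$ to $X'=\Spf(R')$ has a model $M'$ for which $M'/p^N$ is a finite direct sum of shifts of the structure sheaf of $(X'^\pfd)_{\Z/p^N}$.
\end{lemma}
\begin{proof}
Adjoining a root of $z^{p^k}-p$, or of $z^{p^2}-pz-r$ with $r\in R$, is admissible. Adjoin to $R$ a compatible system of $p$-power roots of $p$. Then adjoin a root of the second polynomial for every element $r$, and repeat this last step countably often. The result is a filtered colimit of admissible $R$-algebras $R_j$ with admissible transition maps. Its completion $S^0$ is quasi-regular semiperfectoid.

Let $T_j^\bullet$ be the cosimplicial perfectoid ring of Setup~\ref{setup} for the cover $R_j\to S^0$, and let $T_\infty^\bullet:=\varinjlim_jT_j^\bullet$. The $p$-completion of $T_\infty^\bullet$ is perfectoid. By the universal property of perfectoidization, it is the constant cosimplicial ring $T^0$. Beauville--Laszlo gluing for perfect complexes \cite[\S7.4]{SAG} thus gives
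\begin{equation}\label{eq:BL}
\Tot\Perf(T_\infty^\bullet)=\Tot\Perf(T_\infty^\bullet\tf)\times_{\Perf(T^0[1/p])}\Perf(T^0).
\end{equation}

The value of $\V\oplus\V[1]$ on $T^0\tf$ has class $0$ in $K_0$, so it is a finite complex of finite free modules. As $T^0$ is reduced, $pT^0$ injects into $T^0\tf$. After rescaling the bases, the differential is $p^Nd$, where $d$ has entries in $pT^0$ and $d^2=0$. This defines a model over $T^0$. It is the fibre at $\lambda=p^N$ of the complex over $T^0[\lambda]$ with differential $\lambda d$. Modulo $p^N$ it is therefore isomorphic to the fibre at $\lambda=0$.

By \eqref{eq:BL} we obtain an object of $\Tot\Perf(T^\bullet_\infty)$ of bounded Tor-amplitude. By (FC), this object descends to some $T_j^\bullet$, along with its identification with $\V\oplus\V[1]$ after inverting $p$ and its trivialization modulo $p^N$. Take $R'=R_j$.
\end{proof}

Let $R\to R'$ be admissible. For a perfectoid $R$-algebra $T$ set $\A(T):=(T\otimes_RR')_\perfd$. This is a perfectoid ring with $\A(T)\tf=T\tf\otimes_RR'$ \cite[Theorems 10.9, 10.11]{BS}. By the definition of perfectoidization,
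\begin{equation}\label{eq:A}
\A=\big(\varinjlim\nolimits_n\beta_n^\ast\A_{R'}\big)^\wedge_p\in\D(X^\pfd).
\end{equation}
The same construction for $R'\otimes_RR'$ gives $\A\hotimes\A$. The object $\A$ need not be perfect. It is close to being perfect, with an error that does not depend on $R'$.

\begin{lemma}\label{lem:factor}
For every $N\geq1$ there is $P_0\in\T(X)$ such that the endomorphism $p^3$ of $\A/p^N$ factors through $P_0/p^N$ in $\D((X^\pfd)_{\Z/p^N})$.
\end{lemma}
\begin{proof}
For a perfectoid ring $T$, the ideal $\sqrt{pT}$ maps isomorphically onto $T\tf^{\circ\circ}$, cf.\ \cite[\S3.2]{BMS1}. So multiplication by $p$ defines a functorial linear map $T\tf^\circ\to T$. Apply this to the trace form and to the diagonal idempotent $e$ of the finite \'etale algebra $\A(T)\tf$. We get maps
\[
p\cdot\mathrm{tr}\colon\A\hotimes\A\to\O,\qquad \eta:=p\cdot(pe)\colon\O\to\A\hotimes\A .
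\]
The composition
\begin{equation}\label{eq:zigzag}
\A\xrightarrow{\eta\otimes1}\A\hotimes\A\hotimes\A\xrightarrow{1\otimes p\cdot\mathrm{tr}}\A
\end{equation}
equals $p^3$. Indeed, with $pe$ in place of $\eta$ it equals $p^2$ after inverting $p$, and the $p$-power torsion of a perfectoid ring is killed by $p$.

Next we approximate $\A_{R'}$. The complex $\wedge^jL_{R'/R}[-j]$ is perfect over $R$, of Tor-amplitude $\geq0$. Consider sequences in the thick subcategory of $\Perf(X^\prism)$ generated by the $\K_j$ whose terms have Tor-amplitude $\geq-2$ and are killed by one fixed power of $(p,\I)$. By \eqref{eq:HT}, each $\A_{R'}\otimes\K_j$ is the colimit of such a sequence. By (FC), maps out of a perfect complex commute with these colimits. Hence, after reindexing, an extension of two such colimits is the colimit of a sequence of extensions. It follows that for every $k$ we can write
\[
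\A_{R'}/(p^k,\I^k)=\varinjlim\nolimits_lP_l
\]
for such a sequence $(P_l)$.

Now work over $\Z/p^N$. The terms of \eqref{eq:A} have Tor-amplitude $\geq0$. By (FC), $\eta$ lifts to a section of $\beta_n^\ast\A_{R'}\otimes\A/p^N$ for some $n$. For large $k$, the maps $p^k$ and $\I^k\to\O$ vanish on $(X_n^\HT)_{\Z/p^N}$, as one sees for $X=\Spf(\Z_p)$ on the cover used in Lemma~\ref{lem:sigma}. For such $k$, the object $\beta_n^\ast\A_{R'}/p^N$ is a retract of $\varinjlim_l\beta_n^\ast P_l/p^N$. By (FC) again, there are $P_0:=\beta_n^\ast P_l$ and a map $b\colon P_0/p^N\to\A/p^N$ such that $\eta$ lifts along $b\otimes1$ to a section of $P_0\otimes\A/p^N$. Inserting this lift into \eqref{eq:zigzag} factors $p^3$ through $b$.
\end{proof}

\subsection{The affine case}

\begin{proposition}\label{prop:affine}
If $X$ is affine, then every $\V\in\Perf(\X_v)$ has a multiple with a model $P$ such that $P/p\in\T(X)$.
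\end{proposition}
\begin{proof}
Set $N:=49$ and choose $R'$ and $M'$ by Lemma~\ref{lem:cover}. Define $M\in\D(X^\pfd)$ by $M(T):=M'(\A(T))$. Then
\[
M(T)\tf=(\V\oplus\V[1])(T\tf)\otimes_RR',
\]
so $M\tf$ is a multiple of $\V$. Moreover, $\overline M:=M/p^N$ is a finite sum of shifts of $\A/p^N$. By Lemma~\ref{lem:factor} there are $P_0\in\T(X)$ and maps
\[
\overline M\xrightarrow{a}P_0/p^N\xrightarrow{b}\overline M\quad\text{with}\quad ba=p^3 .
\]
Set $h:=p^3-ab$, so that $bh=0$ and $ha=0$. The pair $(b,b)$ induces a map
\[
u\colon\cone(h)\to\cone(\overline M\xrightarrow{0}\overline M)=\overline M\oplus\overline M[1].
\]

\emph{The cone of $u$ is killed by $p^{12}$.} Apply $\Hom^\ast(Z,-)$ for an arbitrary object $Z$. The relations $ba=p^3$, $ha=0$ and $h+ab=p^3$ show that the two maps
\[
\ker(h_\ast)\to\Hom^\ast(Z,\overline M),\qquad\mathrm{coker}(h_\ast)\to\Hom^\ast(Z,\overline M)
\]
induced by $b$ have kernel and cokernel killed by $p^3$. By the snake lemma, $u_\ast$ has kernel and cokernel killed by $p^6$. So $p^{12}$ kills $\Hom^\ast(Z,\cone(u))$, and we take $Z=\cone(u)$.

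\emph{This persists under deformation.} Let $\Lambda$ be $\Z_p$ or $\Z/p^{N'}$ with $N'\geq N$. Let $C\in\D((X^\pfd)_\Lambda)$ be such that $p^{12}$ kills $C\otimes_\Lambda\Z/p^{13}$. We claim that $p^{24}$ kills $C$. Write $p^{13}\Lambda\cong\Lambda'$ for a quotient ring $\Lambda'$ of $\Lambda$, and set $C':=C\otimes_\Lambda\Lambda'$. The endomorphism $p^{12}$ of $C$ factors as
\[
C\xrightarrow{g}C'\xrightarrow{p^{13}}C .
\]
Composing with the reduction $C\to C'$ gives $p^{12}=p^{13}g$ in the ring $\Hom_\Lambda(C,C')=\mathrm{End}_{\Lambda'}(C')$. As $C'$ is $p$-complete, $1-pg$ is a unit of this ring. So the ring is killed by $p^{12}$. In particular $p^{12}g=0$, which proves the claim.

We apply Lemma~\ref{lem:newton} with $\beta$ the identity, the object $M\oplus M[1]$, the pair $x=(\cone(h),u)$ and $c=24$. For $x'=(P',u')$ as in that lemma, $\mathbb T_{x'}(\Z/p^{N'})=R\Hom(P',\cone(u'))$ is killed by $p^{24}$, because $N-c\geq13$. We obtain $P\in\Perf(X^\pfd)$ and a map $P\to M\oplus M[1]$ whose cone is killed by $p^{24}$. So $P$ is a model of a multiple of $\V$. Finally, $P/p$ is the cone of an endomorphism of $P_0/p$, hence lies in $\T(X)$.
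\end{proof}

\subsection{Globalization}

\begin{lemma}\label{lem:extend}
Let $U$ be affine and let $W\subseteq U$ be a quasi-compact open.
\begin{enumerate}
\item Let $G\in\T(U)$ and $P\in\Perf(U^\pfd)$. Any map $G|_W\to P|_W$ extends to a map $G'\to P$, where $G'\in\T(U)$ and $G'|_W\cong G|_W$.
\item If $C\in\Perf(W^\pfd)$ lies Zariski locally in $\T$, then $C\oplus C[1]$ is the restriction of an object of $\T(U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $W=\bigcup_{i=1}^rD(f_i)$ with $f_i\in\O(U)$. Consider two perfect complexes over a quasi-compact open of $U$, one of which is killed by a power of $p$. By Lemma~\ref{lem:pfd}(1) and (FC), restricting to the locus $f\neq0$ has the effect of inverting $f$ on their $R\Hom$. Hence
\[
\Hom(G|_W,P|_W)=\varinjlim_m\Hom(G\otimes K_m,P),\qquad K_m:=\fib\big(\O\to\Kos(f_1^m,\dots,f_r^m)\big).
\]
This proves (1).

By (1), the restrictions of objects of $\T(U)$ form a stable subcategory of $\T(W)$. It contains the generators. So each $C\in\T(W)$ is a direct summand of such a restriction, and $C\oplus C[1]$, being the cone of the complementary projector, is itself a restriction.

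It remains to show that an object $C$ as in (2) lies in $\T(W)$. Choose the $f_i$ so that $C|_{D(f_i)}\in\T(D(f_i))$. By what we just proved, $C|_{D(f_i)}$ is a retract of $G_i|_{D(f_i)}$ for some $G_i\in\T(U)$. Clearing denominators, the endomorphism $f_i^m$ of $C$ factors through $G_i|_W$ for large $m$. So each $f_i$ acts nilpotently on the image of $C$ in the Verdier quotient by $\T(W)$. Since $C\otimes\Kos(f_1,\dots,f_r)=0$, this image vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:models}]
We show that some multiple of $\V$ has a model $P$ with $P/p$ locally in $\T$. We argue by induction on the number of affines needed to cover $X$, starting from Proposition~\ref{prop:affine}. Write $X=U'\cup U$ with $U$ affine and $U'$ covered by fewer affines, and set $W:=U'\cap U$. After replacing $\V$ by a multiple, we have such models $P'$ on $U'$ and $P$ on $U$.

By Lemma~\ref{lem:pfd}(2), after rescaling the isomorphism $P\tf\cong\V|_U$, the identity of $\V|_W$ is induced by a map $P|_W\to P'|_W$. Its cone $C$ is killed by some $p^k$. Thus $C$ is a retract of $C/p^k$ and lies locally in $\T$. Replace $\V$ by $\V\oplus\V[1]$, and likewise for the models. By Lemma~\ref{lem:extend}, the map $C\to P|_W[1]$ then extends to a map $G\to P[1]$ with $G\in\T(U)$. Its fibre is a model of $\V|_U$ which agrees with the model $P'$ over $W$. Gluing the two finishes the proof.
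\end{proof}

\section{Singular formal schemes}\label{sec:converse}

We now prove Theorem~\ref{thm:B}. One implication is Theorem~\ref{thm:A}. For the other, the idea is that a singular point gives a relation $\sum a_ib_i=0$ among elements of its maximal ideal. The exponential of this relation defines a line bundle of order $p$ over the point. By Hilbert's Theorem 90, such a line bundle becomes trivial on the v-site. On the Hodge--Tate stack, a trivialization would require the exponential to converge beyond its radius of convergence.

\subsection{A line bundle over the quadric cone}
We recall how to write down points of Hodge--Tate stacks, cf.\ \cite[\S3.2]{AHLB}. For a bounded $p$-complete ring $S$, we use the Cartier--Witt divisor given by $\xi:=[p]-p\in W(S)$. The kernel of $\xi$ is $W[F](S)=\Gas(S)$, on which $W(S)$ acts through $S$. The automorphism group of the divisor is $1+W[F](S)=\Gms(S)$. If $S$ is $p$-torsion free, the first Witt component identifies $\Gas(S)$ with the set of elements of $S$ that have divided powers.

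Let $R=Q/J$. A ring map $g\colon Q\to W(S)$ and a $g$-linear map $\tau\colon J\to W(S)$ with $\xi\tau=g|_J$ define a map of animated rings $R\to\cone(\xi)$. This is a point of $\Spf(R)^\HT(S)$. An element $c\in\Gms(S)$ and a derivation $\partial\colon Q\to\Gas(S)$ define an isomorphism of points
\begin{equation}\label{eq:iso}
(g,\tau)\cong(g,\,c\tau+\partial|_J).
\end{equation}
If $Q$ is a polynomial ring over $\Z$, then every isomorphism between two points with the same $g$ has this form.

Now let $r\geq1$ and
\[
f:=\textstyle\sum_{i=1}^ra_ib_i,\qquad R_0:=\Z_p\langle a_1,b_1,\dots,a_r,b_r\rangle/(f),\qquad X_0:=\Spf(R_0).
\]
Let $A:=\Z_p[[u]]\langle a,b\rangle$ be the prism with ideal generated by $d:=u-p$ and with $\delta=0$ on all variables. Set $D^0:=A\{f/d\}^\wedge/(d)$, and let $t\in D^0$ be the image of $f/d$. A map $D^0\to S$ amounts to elements $a_i,b_i\in S$ and $\tau(f)\in W(S)$ with $\xi\tau(f)=\sum[a_ib_i]$. It sends $t$ to the first Witt component of $\tau(f)$.

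The resulting map $\Spf(D^0)\to X_0^\HT$ is a base change of $\Spf(A/d)\to\Spf(A/d)^\HT$. So it is affine and faithfully flat \cite[Theorem 1.7]{AHLB}. Let $D^\bullet$ be its \v Cech nerve. By the Hodge--Tate comparison, $D^0$ is $p$-completely flat over $R_0$, and hence so are all the $D^k$. As $R_0$ is noetherian, the derived $(p,a,b)$-completions $\widehat D^k$ are flat $R_0$-algebras. In particular they are $p$-torsion free. Let $t,t'\in D^1$ be the two images of $t$.

\begin{lemma}\label{lem:L}
The series $\exp(t'-t)$ converges in $\widehat D^1$. It defines a descent datum $L$ on the trivial line bundle over $\widehat D^0$, and $L^{\otimes p}$ is trivial.
\end{lemma}
\begin{proof}
Applying $\delta$ to $f=d\cdot(f/d)$ gives $t^p\delta(d)\equiv\delta(f)$ in $D^0/pD^0$. Here $\delta(d)$ is a unit and $\delta(f)\in(a,b)$. So $t$ is topologically nilpotent in $\widehat D^0$. By \eqref{eq:iso},
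\[
t'-t=(c-1)t+\textstyle\sum_i\big(a_i\partial(b_i)+b_i\partial(a_i)\big),
\]
where $c-1$, $\partial(a_i)$ and $\partial(b_i)$ have divided powers in $D^1$. Thus $(t'-t)^k/k!\in(t,a,b)^kD^1$, and the series converges. The functional equation of the exponential gives the cocycle condition. Finally, $\exp(pt)$ converges in $\widehat D^0$ and trivializes $L^{\otimes p}$.
\end{proof}

\subsection{Two complexes supported at a singular point}
Let $X$ be as in Theorem~\ref{thm:B}. Assume that $X$ is not regular in case (1), and not smooth in case (2). Choose a closed point of $X$ where this fails, and an affine neighbourhood $\Spf(R)$ of it. Let $\m\subseteq R$ be its maximal ideal and $k$ its residue field. We fix the following data.

\emph{Case (1).} Let $\q\subseteq\m$ be maximal among the primes in $\m$ not containing $p$, so that $R_\m/\q$ has dimension $1$. As $R/\q$ is a $p$-complete domain, its reduction modulo $p$ has connected spectrum, which must then be $\{\m\}$. So $R/\q$ is a complete local ring. Let $\Lambda$ be a Cohen ring of $k$. Write $\widehat R_\m=Q/J$ with $Q=\Lambda[[x_1,\dots,x_e]]$, where the $x_i$ map to generators of $\m$ in $R$. The field $\kappa:=(R/\q)\tf$ is finite over $\Lambda\tf$. Let $C$ be its completed algebraic closure.

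\emph{Case (2).} As $X$ is flat and reduced, some smooth point of $\X(C)$ specializes to $\m$. Let $\q$ be the kernel of the corresponding map $R\to\O_C$, and set $\kappa:=C$. Write $R=Q/J$ with $Q=\O_C\langle x_1,\dots,x_e\rangle$, where the $x_i$ map to generators of $\q$.

In both cases $J$ is finitely generated. Let $y\colon Q\to\O_C$ be the natural map, and let $\m_Q\subseteq Q$ be the maximal ideal over $\m$.

\begin{lemma}\label{lem:relation}
There are $\tilde a_i,\tilde b_i\in\m_Q$ whose images $a_i,b_i$ come from $R$ and satisfy $\sum a_ib_i=0$ in $R$, and a $Q$-linear map $\ell\colon J\to\O_C$ with $\ell(\sum\tilde a_i\tilde b_i)=1$.
\end{lemma}
\begin{proof}
Let $H$ be the quotient of the module $J\otimes_Q\O_C$ by its torsion. It is finite free. Its rank is the minimal number of generators of $J$ at the prime $\ker(y)$, where $Q$ has dimension $e$. Let $s$ be the dimension of the image of $J$ in $\m_Q/\m_Q^2$, and write $\mathrm{edim}$ for the embedding dimension. In case (1),
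\[
\mathrm{rk}\,H\geq e-(\dim R_\m-1)>e+1-\mathrm{edim}\,R_\m=s .
\]
In case (2), let $R_k$ be the special fibre. Since $\m_C^2=\m_C$, we have
\[
\mathrm{rk}\,H\geq e-\dim(R_k)_\m>e-\mathrm{edim}\,(R_k)_\m=s .
\]
The ideal $J$ is generated by $J\cap\m_Q^2$ and $s$ further elements. So some $\tilde f\in J\cap\m_Q^2$ is part of a basis of $H$. This gives $\ell$ and settles case (2).

In case (1), write $\tilde f=\sum_{i=0}^ex_i\tilde b_i$ with $x_0:=p$ and $\tilde b_i\in\m_Q$. The module of relations among $x_0,\dots,x_e$ over $\widehat R_\m$ is the completion of the one over $R$. After changing the relation $(b_i)$ by an $\m$-linear combination of relations, it is thus defined over $R$. This changes $\tilde f$ by an element of $\m_QJ$, so $\tilde f$ remains part of a basis of $H$.
\end{proof}

The elements $a_i,b_i$ define a map $\Spf(R)\to X_0$. Let $\O_Z$ be the derived quotient of $R$ by a finite set of generators of $\q$. It is an animated ring, perfect over $R$, with $\pi_0\O_Z=R/\q$. The $a_i,b_i$ are nilpotent in $R/(\q,p)$. So every $p$-complete $\O_Z$-algebra is $(p,a,b)$-complete.

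Consider a point of $\Spf(R)^\HT(S)$. Pulling back $D^\bullet$ gives the \v Cech nerve $S^\bullet$ of a flat cover of $S$. The maps $D^\bullet\to S^\bullet\otimes_R\O_Z$ extend uniquely to $\widehat D^\bullet$. By flat descent, $L$ defines a line bundle $L(S)$ over $S\otimes_R\O_Z$ with a trivialization of its $p$-th power, compatibly with base change. Set
\[
E(S):=L(S),\qquad E'(S):=S\otimes_R\O_Z .
\]
These are perfect complexes on $\Spf(R)^\HT$. They vanish away from the closed point $\m$, so we extend them by zero to $X^\HT$. Theorem~\ref{thm:B} follows from the next two propositions.

\begin{proposition}
We have $\alpha_X^\ast E\cong\alpha_X^\ast E'$.
\end{proposition}
\begin{proof}
We may assume that $X=\Spf(R)$. Let $\Spa(T,T^+)\to\X$ be affinoid perfectoid, and set $T':=(T^+/\q T^+)_\perfd\tf$. Then $T'$ is the ring of functions on the base change of $\Spa(\kappa)\to\X$ to $\Spa(T,T^+)$. The map $T/\q T\to T'$ is surjective \cite[Theorem 7.4]{BS}.

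We claim that its kernel $\mathfrak a$ is a henselian ideal. Let $g\in T$ map to $0$ in $T'$. By quasi-compactness, $|g|\leq|p|$ on the locus $|\q|\leq|p^m|$ for some $m$. So $g/p$ is integral over $T^+[\q/p^m]$ \cite[Lemma 3.3]{Huber}. Let $B$ be the integral closure of $T^+$ in $T/\q T$. We have shown that $\mathfrak a\subseteq pB$. The pair $(B,pB)$ is henselian, hence so is $(B,\mathfrak a)$. The claim follows, because being henselian depends only on the non-unital ring $\mathfrak a$.

Consequently $T\otimes_R\O_Z$, $T/\q T$ and $T'$ have the same finite \'etale covers. The line bundles $L(T^+)\tf$, with their trivialized $p$-th powers, form a compatible system of $\mu_p$-torsors over the rings $T\otimes_R\O_Z$. Equivalently, they form such a system over the rings $T'$. By v-descent of finite \'etale covers \cite[Proposition 9.7, Lemma 15.6]{Sch}, this system comes from a $\mu_p$-torsor over $\kappa$, that is, over $\O_Z\tf$. Thus the $L(T^+)\tf$ are compatibly pulled back from one line bundle over $\O_Z\tf$. This line bundle is trivial because $\pi_0\O_Z\tf=\kappa$ is a field.
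\end{proof}

\begin{proposition}
The complexes $E$ and $E'$ are not isomorphic in $\Perf(X^\HT)\tf$.
\end{proposition}
\begin{proof}
We first enlarge the presentation. Adjoin to $Q$ new variables $a_i,b_i$, mapping to $\tilde a_i,\tilde b_i$. In case (2), also replace the coefficient ring $\O_C$ by $A_{\inf}:=A_{\inf}(\O_C)$. We pull back $J$, $y$ and $\ell$ to the new ring and keep the notation. Now $f=\sum a_ib_i$ lies in $J$, and $\ell(f)=1$.

Lift $y$ to a map $\tilde y\colon Q\to A_{\inf}$ sending all variables to Teichm\"uller elements. In case (1) this uses the formal smoothness of $\Lambda$ over $\Z_p$. In case (2) we take $\tilde y$ to be $A_{\inf}$-linear. For $j\in\ker(y)$ set $\tau(j):=\tilde y(j)/([p^\flat]-p)$. Let
\[
S:=\Big\{\textstyle\sum_kc_kz^k/k!\ \Big|\ c_k\in\O_C,\ c_k\to0\Big\},
\]
so that $z\in\Gas(S)$. The $\delta$-map $A_{\inf}\to W(S)$ sends $[p^\flat]-p$ to $\xi$. The pair $(\tilde y,\tau+z\ell)$ therefore defines a point $x_z\in X^\HT(S)$ over $y$. Its image in $X_0^\HT(S)$ comes with a lift to $D^0$, under which $t\mapsto t_0+z$ for a constant $t_0\in\O_C$.

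Next we construct an $\O_C$-algebra automorphism $\gamma$ of $S$ with $x_z\cong\gamma^\ast x_z$. Below, $\partial_0\colon Q\to C$ denotes a $C$-linear combination of the partial derivatives at $y$. We choose $n\geq2$ so large that $p^n\partial_0$ takes values in $\Gas(\O_C)$.

In case (1), the partial derivatives form a basis of the tangent space of $Q\tf$ at $\ker(y)$, because $\kappa$ is finite separable over $\Lambda\tf$. So we can choose $\partial_0$ to agree with $\theta\circ\tau$ on $\ker(y)$, where $\theta\colon A_{\inf}\to\O_C$ is Fontaine's map. Take $c=1+p^n\in\Gms(\O_C)$ and $\partial=-p^n\partial_0$. Then
\[
c(\tau+z\ell)+\partial|_J=\tau+(1+p^n)z\ell .
\]
By \eqref{eq:iso} we may take $\gamma(z)=(1+p^n)z$.

In case (2), $y$ is a smooth point of $\X$, so we can choose $\partial_0$ with $\partial_0|_J=\ell$. Using $c=1$ and $\partial=p^n\partial_0$ in \eqref{eq:iso}, we may take $\gamma(z)=z+p^n$.

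Since $\q S=0$, we have $H^0(E'(x_z))=S$. The lift to $D^0$ also identifies $H^0(E(x_z))$ with $S$. The isomorphism $x_z\cong\gamma^\ast x_z$ acts by $1$ on the first module and by $\exp(\gamma(z)-z)$ on the second. An isomorphism $E'\cong E$ in the isogeny category would thus give a unit $w\in S\tf$ with
\[
\gamma(w)=\exp(\gamma(z)-z)\,w .
\]
Then $w\cdot\exp(-z)$ is a $\gamma$-invariant analytic function on the closed disc $|z|\leq|p^2|$. As $\gamma$ has an infinite orbit in this disc, the function is constant. Hence $w=w(0)\sum_kz^k/k!$ with $w(0)\neq0$. This series does not lie in $S\tf$, a contradiction.
\end{proof}

\end{document}
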